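\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\overline{\nabla}}
\newcommand{\Qt}{\widetilde{Q}_2}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ran}{Ran}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\title{A short proof of the sharp weighted bound\\ for the Bakry--Riesz vector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\textbf{Abstract.} We give a short proof of Dahmani's dimension-free weighted
bilinear embedding on manifolds with non-negative Bakry--Emery curvature, and
hence of the linear $A_2$ bound for the Riesz vector. Taking the Poisson
extension of the logarithm of the weight as a variable, we obtain a smooth
Bellman function with two terms, whose key property is one application of the
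Cauchy--Schwarz inequality. The constant improves from $20$ to
$\frac32+6e<18$, and the volume need not be finite.

\section{Introduction}

On a complete Riemannian manifold $X$ carrying the measure
$d\mu_\varphi=e^{-\varphi}d\mu$, the role of the Hilbert transform is played by
the Riesz vector $\mathcal R_\varphi=d\circ(-\Delta_\varphi)^{-1/2}$, where
$\Delta_\varphi=\Delta-\nabla\varphi\cdot\nabla$. Assuming
$\Ric_\varphi=\Ric+\nabla^2\varphi\ge0$ and $\mu_\varphi(X)<\infty$, Dahmani
\cite{D} proved a weighted bilinear embedding for the Poisson flow and deduced
from it that
\[
\|\mathcal R_\varphi\|_{L^2(\omega)\to L^2(\omega)}\le 80\,\Qt(\omega),
\]
where $\Qt(\omega)$ is the Poisson $A_2$ characteristic of the weight. This note
contains a new proof of her embedding, with the following features:
\begin{enumerate}[a)]
\item The Bellman function is a sum of two smooth quotients. Each is estimated
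on its own, by the same computation and without distinguishing cases.
\item The geometric input consists of the Bochner formula and the basic
properties of the Poisson semigroups. We use no probability, stopping times,
mollification or Laplacian comparison.
\item All Poisson $A_2$ weights are treated directly, without truncation, on
manifolds of finite or infinite volume and with a smaller constant.
\end{enumerate}

The $A_2$ condition for the Hilbert transform is due to
Hunt--Muckenhoupt--Wheeden \cite{HMW}. Linear dependence on the characteristic
was obtained for dyadic martingale transforms by Wittwer \cite{W}, building on
Nazarov--Treil--Volberg \cite{NTV}. It was transferred to the circle by
Petermichl--Wittwer \cite{PW} and to $\R^n$ by Domelevo--Petermichl--Wittwer
\cite{DPW}, who also show that the first power of $\Qt$ cannot be lowered. On
manifolds, \cite{D} follows the scheme of Carbonaro--Dragi\v{c}evi\'c \cite{CD},
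with a Bellman function close to that of Domelevo--Petermichl \cite{DP}. This
function is a sum of six pieces. One of them is an extremum over an auxiliary
parameter, which divides the domain into three regions and is only $C^1$.

Two other approaches have appeared since. Dahmani--Domelevo--Petermichl
\cite{DDP} and Domelevo--Petermichl--\v{S}kreb \cite{DPS} estimate the Riesz
vector itself, through its stochastic representation, a weak type inequality and
a sparse domination in continuous time. They reach $L^p(\omega)$ for all
$1<p<\infty$, which we do not attempt. For stochastic integrals,
Ba\~nuelos--Brzozowski--Os\c{e}kowski \cite{BBO} found a Burkholder function,
again defined by different formulas on three regions.

Let $r$, $s$, $h$ be the Poisson extensions of $\omega^{-1}$, $\omega$,
$\log\omega$, and let $\zeta$, $\eta$ be those of a function and of a $1$-form.
Our Bellman function is
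\[
\frac{\zeta^2}{2r-e^{-h-k}}+\frac{|\eta|^2}{2s-e^{h-k}},
\]
where $k$ is a bounded superharmonic function depending only on $rs$. Most of
its ingredients are known. Adding a concave term to the denominator of
$\zeta^2/r$ is the Carleson embedding device of \cite{NTV}. Our $k$ is a
multiple of the function $K$ of \cite{D}, variants of which occur in
\cite{TTV,DP}. Exponentiating a bounded subharmonic function is the idea of
Uchiyama's lemma; see \cite{PTW}. The closest precedent is the pair of
denominators $2r-\frac1{s(1+K)}$ and $2s-\frac1{r(1+K)}$, used in some of the
pieces in \cite{DP}.

The new step is to replace the harmonic means $1/s$ and $1/r$ in these
denominators by the geometric means $e^{-h}$ and $e^{h}$. The product of the
former may be as small as $1/\Qt(\omega)$, while the product of the latter is
$1$. This makes all the other pieces unnecessary. In the dyadic setting, the fact
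that these two means turn Carleson sequences into weighted Carleson sequences is
known from Beznosova's Little Lemma \cite{Bez} and from the $L^1$ bound for the
logarithmic maximal operator \cite{HP}. We do not use either result.

\section{Development}

\subsection{Setting and notations}

Throughout, $X$ is a complete connected Riemannian manifold without boundary,
$\mu$ is its volume, $\varphi\in C^2(X)$ and $\Ric_\varphi\ge0$. Functions and
forms are real. The operator $\Delta_\varphi$ and the Hodge Laplacian
$\vec\Delta_\varphi=-(dd^*_\varphi+d^*_\varphi d)$ on $1$-forms are essentially
self-adjoint with respect to $\mu_\varphi$. Their Poisson semigroups are
\[
P_t=\exp\big(-t(-\Delta_\varphi)^{1/2}\big),\qquad
\vec P_t=\exp\big(-t(-\vec\Delta_\varphi)^{1/2}\big).
\]
On $X\times(0,\infty)$ we write $L=\partial_t^2+\Delta_\varphi$ and
$\D=(\nabla,\partial_t)$. Tensors carry the Hilbert--Schmidt norm, and $\iint$
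denotes integration over $X\times(0,\infty)$ against $d\mu_\varphi\,dt$.

We take the following standard facts from Bakry \cite{Bak}; see also \cite{Str}.
\begin{enumerate}[(i)]
\item $P_t$ has a positive symmetric kernel $p_t$, and
$\int_Xp_t(x,y)\,d\mu_\varphi(y)=1$.
\item $dP_t=\vec P_td$ and $|\vec P_t\vec g|\le P_t|\vec g|$.
\item For a $1$-form $\eta$, the Bochner formula reads
\[
\tfrac12\Delta_\varphi|\eta|^2=|\nabla\eta|^2
+\langle\vec\Delta_\varphi\eta,\eta\rangle+\Ric_\varphi(\eta^\sharp,\eta^\sharp).
\]
\end{enumerate}

The kernel defines $P_tu\in[0,\infty]$ for every measurable $u\ge0$. If this
extension is finite, then it is an increasing limit of extensions of $L^2$
functions, so it is $L$-harmonic by Harnack's convergence theorem. A weight is a
measurable function $\omega:X\to(0,\infty)$. We write $\omega\in\widetilde A_2$ if
\[
\Qt(\omega):=\sup_{x\in X,\ t>0}P_t\omega(x)\,P_t\omega^{-1}(x)<\infty,
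\]
and we abbreviate $\|f\|_\omega^2=\int_X|f|^2\omega\,d\mu_\varphi$, for functions
and forms alike.

\begin{remark}
Poisson extensions of functions and forms solve elliptic equations with smooth
principal part and continuous lower order coefficients. They therefore lie in
$W^{2,p}_{loc}$ for every $p<\infty$. In this class the product rule, the chain
rule and \textup{(iii)} hold almost everywhere, and all differential inequalities
below are meant in that sense.
\end{remark}

\subsection{Preliminaries}

Fix $\omega\in\widetilde A_2$, $f\in L^2(X,\mu_\varphi)$ and
$\vec g\in L^2(T^*X,\mu_\varphi)$. On $X\times(0,\infty)$ put
\[
r=P_t\omega^{-1},\quad s=P_t\omega,\quad h=P_t\log\omega,\quad
\zeta=P_tf,\quad \eta=\vec P_t\vec g .
\]

\begin{lemma}\label{prelim}
The functions $r,s,h$ are finite and $L$-harmonic. Moreover,
\begin{enumerate}[a)]
\item $e^{-h}\le r$ and $e^h\le s$;
\item $\zeta^2\le r\,P_t(f^2\omega)$ and
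$|\eta|^2\le s\,P_t(|\vec g|^2\omega^{-1})$;
\item $L\zeta^2=2|\D\zeta|^2$ and $L|\eta|^2\ge2|\D\eta|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $r$ and $s$ are positive and their product is bounded, so both are finite.
Since $|\log\omega|\le\omega+\omega^{-1}$, the positive and negative parts of
$\log\omega$ also have finite extensions. Hence $r,s,h$ are $L$-harmonic. By (i),
a) is Jensen's inequality. By (i) and (ii), b) is the Cauchy--Schwarz inequality.
Finally, $L\zeta=0$ gives the first part of c). For the second, add to (iii) the
identity
$\frac12\partial_t^2|\eta|^2=|\partial_t\eta|^2-\langle\vec\Delta_\varphi\eta,\eta\rangle$
and use $\Ric_\varphi\ge0$.
\end{proof}

\section{Bilinear embedding and its corollary}

Here is the main result. It is proved in Section \ref{secproof}.

\begin{theorem}\label{main}
Let $X$ be complete with $\Ric_\varphi\ge0$, and let $\omega\in\widetilde A_2$.
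If $f\in L^2(X,\mu_\varphi)$ and $\vec g\in L^2(T^*X,\mu_\varphi)$ have finite
norms $\|f\|_\omega$ and $\|\vec g\|_{\omega^{-1}}$, then
\[
\int_0^\infty\!\!\int_X|\D P_tf|\,|\D\vec P_t\vec g|\;t\,d\mu_\varphi\,dt
\le\Big(\frac32+6e\Big)\,\Qt(\omega)\,\|f\|_\omega\,\|\vec g\|_{\omega^{-1}} .
\]
\end{theorem}

\begin{remark}
Theorem 1 of \cite{D} is this inequality with the constant $20$ in place of
$\frac32+6e=17.80\ldots$, for finite volume, smooth compactly supported data and
truncated weights $n^{-1}\le\omega_n\le n$. Such weights belong to
$\widetilde A_2$ by \textup{(i)}. The extension to locally integrable weights in
\cite[Section 6]{D} is contained in Theorem \ref{main} as well.
\end{remark}

The Riesz vector is an isometry from $\overline{\Ran\Delta_\varphi}\subset
L^2(X,\mu_\varphi)$ into $L^2(T^*X,\mu_\varphi)$. Its weighted bound follows by
the usual duality argument \cite{CD,D}.

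\begin{corollary}\label{riesz}
For $\omega\in\widetilde A_2$ and $f\in\overline{\Ran\Delta_\varphi}$,
\[
\|\mathcal R_\varphi f\|_\omega\le72\,\Qt(\omega)\,\|f\|_\omega .
\]
\end{corollary}

\begin{proof}
We may assume $\|f\|_\omega<\infty$. Let $\xi=\mathcal R_\varphi f$. By (ii),
$\vec P_t\xi=\mathcal R_\varphi P_tf$. Hence $\partial_t\vec P_t\xi=-dP_tf$, and
$\vec P_t\xi\to0$ in $L^2$ as $t\to\infty$. Since
$4\int_0^\infty\sigma^2e^{-2\sigma t}\,t\,dt=1$ for $\sigma>0$, the spectral
theorem gives, for every $\vec g\in L^2(T^*X,\mu_\varphi)$,
\[
\int_X\langle\xi,\vec g\rangle\,d\mu_\varphi
=-4\iint\langle dP_tf,\partial_t\vec P_t\vec g\rangle\,t .
\]
Take $\vec g=\omega\mathbf 1_{\{\omega\le j\}}\xi$. The left side then equals
$\|\vec g\|^2_{\omega^{-1}}<\infty$, so Theorem \ref{main} yields
$\|\mathbf 1_{\{\omega\le j\}}\xi\|_\omega\le72\,\Qt(\omega)\|f\|_\omega$. Let
$j\to\infty$.
\end{proof}

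\section{Bellman function}

Write $Q=\Qt(\omega)$ and set
\[
z=\frac{rs}{Q},\qquad k=\frac{4\sqrt z-z}{3},\qquad
R=2r-e^{-h-k},\qquad S=2s-e^{h-k}.
\]
Since $0<z\le1$, we have $0<k\le1$, and Lemma \ref{prelim} a) gives $R\ge r$ and
$S\ge s$. The two terms of the Bellman function are
\[
U=\frac{\zeta^2}{R},\qquad V=\frac{|\eta|^2}{S}.
\]
The bound $rs\le Q$ produces the following superharmonicity.

\begin{lemma}\label{lemk}
Let $\alpha=\D r/r$, $\beta=\D s/s$ and $\delta=-Lk$. Then
\[
\delta\ge\frac z3\big(|\alpha|^2+|\beta|^2\big).
\]
\end{lemma}

\begin{proof}
As $r$ and $s$ are $L$-harmonic, the product and chain rules give
\[
\D z=z(\alpha+\beta),\qquad Lz=2z\langle\alpha,\beta\rangle,\qquad
L\sqrt z=\frac{Lz}{2\sqrt z}-\frac{|\D z|^2}{4z^{3/2}}
=-\frac{\sqrt z}{4}|\alpha-\beta|^2 .
\]
Because $\sqrt z\ge z$, it follows that
\[
3\delta=\sqrt z\,|\alpha-\beta|^2+2z\langle\alpha,\beta\rangle
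\ge z\big(|\alpha|^2+|\beta|^2\big).\qedhere
\]
\end{proof}

We need two more quantities:
\[
\lambda=\frac{s\,e^{-h}}{r},\qquad
\theta=\frac{|\beta|^2}{|\alpha|^2+|\beta|^2},
\]
with $\theta=\frac12$ where $\alpha=\beta=0$. Lemmas \ref{lemk} and \ref{prelim} a)
give
\begin{equation}\label{aux}
|\beta|^2\le\frac{3\theta\delta}{z},\qquad\qquad
s\le\frac{s^2e^{-h}}{z}=Q\lambda\le Qs .
\end{equation}

\begin{remark}\label{sym}
Replacing $\omega$ by $\omega^{-1}$ leaves $Q$, $z$ and $k$ unchanged. It
exchanges $r$ with $s$ and $R$ with $S$, and it sends $h,\lambda,\theta$ to
$-h,\lambda^{-1},1-\theta$. The arguments below use nothing about $\eta$ beyond
parts b) and c) of Lemma \ref{prelim}. Each estimate for $V$ therefore has a
counterpart for $U$, with the same proof.
\end{remark}

\section{Proof of the main result}\label{secproof}

\subsection{Estimate from below}

\begin{proposition}\label{below}
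We have
\[
\lambda\,|\D\zeta|^2\le\Big(\frac32+12e(1-\theta)\Big)Q\,LU,\qquad
\lambda^{-1}|\D\eta|^2\le\Big(\frac32+12e\,\theta\Big)Q\,LV .
\]
In particular, $LU\ge0$ and $LV\ge0$.
\end{proposition}

\begin{proof}
By Remark \ref{sym} it is enough to treat $V$. Put
\[
M=e^{h-k},\qquad a=\frac\eta S,\qquad E=\D\eta-\D S\otimes a .
\]
We expand $LV$ and complete the square:
\begin{align*}
LV&=\frac{L|\eta|^2}{S}-\frac{2\langle\D|\eta|^2,\D S\rangle}{S^2}
+\frac{2|\eta|^2|\D S|^2}{S^3}-\frac{|\eta|^2LS}{S^2}\\
&=\frac{L|\eta|^2-2|\D\eta|^2}{S}+\frac2S|E|^2-|a|^2LS .
\end{align*}
The first term of the last line is non-negative by Lemma \ref{prelim} c). Since
$S=2s-M$ and $Ls=Lh=0$, we have $-LS=LM=|\D M|^2/M+M\delta$. Thus
\begin{equation}\label{three}
LV\ge\frac2S|E|^2+\frac1M|a|^2|\D M|^2+M|a|^2\delta .
\end{equation}
On the other hand $\D S=2s\beta-\D M$, so the first inequality in \eqref{aux}
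gives
\[
|\D\eta|\le|E|+|a|\,|\D M|+2s\sqrt{\frac{3\theta}{z}}\;|a|\sqrt\delta .
\]
These three terms match those of \eqref{three}, and by the Cauchy--Schwarz
inequality
\[
|\D\eta|^2\le\Big(\frac S2+M+\frac{12\,\theta s^2}{zM}\Big)LV .
\]
Finally, $e^{h-1}\le M\le e^h\le s$. Together with \eqref{aux}, this shows that
\[
\frac S2+M=s+\frac M2\le\frac32\,Q\lambda,\qquad
\frac{s^2}{zM}\le e\,Q\lambda .\qedhere
\]
\end{proof}

\subsection{Estimate from above}

\begin{proposition}\label{above}
We have
\[
\iint t\,LU\le\|f\|_\omega^2,\qquad
\iint t\,LV\le\|\vec g\|_{\omega^{-1}}^2 .
\]
\end{proposition}

\begin{proof}
Again we treat $V$. Let $A=\|\vec g\|^2_{\omega^{-1}}$ and
$m(t)=\int_XV(x,t)\,d\mu_\varphi(x)$. Since $S\ge s$, Lemma \ref{prelim} b) gives
$V\le P_t(|\vec g|^2\omega^{-1})$, so $0\le m\le A$ by (i). We claim that
\begin{equation}\label{convex}
m''\ge\int_XLV\,d\mu_\varphi\qquad\text{as distributions on }(0,\infty).
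\end{equation}
Given \eqref{convex}, $m$ agrees almost everywhere with a bounded convex
function. Such a function is non-increasing and its derivative vanishes at
infinity, so
\[
\iint t\,LV\le\int_{(0,\infty)}t\,m''(dt)=m(0+)-m(\infty)\le A .
\]

To prove \eqref{convex}, we keep the notation of the previous proof. By
\eqref{three}, $|E|^2\le\frac12S\,LV$. By Proposition \ref{below} and
$\lambda\le s\le S$, we have $|\D\eta|^2\le35\,QS\,LV$. Since
$\D V=\langle\D\eta+E,a\rangle$ and $S|a|^2=V$, it follows that
\begin{equation}\label{grad}
|\D V|^2\le C\,V\,LV,\qquad C=C(Q)<\infty .
\end{equation}
Let $\rho$ be the distance to a fixed point of $X$, and let
$\chi_j=\min\{1,(2-\rho/j)_+\}$. These functions increase to $1$, satisfy
$|\nabla\chi_j|\le1/j$, and have compact support because $X$ is complete. For
$0\le\psi\in C_c^\infty(0,\infty)$, integration by parts and \eqref{grad} give
\begin{align*}
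\iint\psi\chi_j^2\,LV
&=\iint\psi''\chi_j^2\,V-2\iint\psi\chi_j\langle\nabla\chi_j,\nabla V\rangle\\
&\le\iint\psi''\chi_j^2\,V+\frac1j\iint\psi\,\big(\chi_j^2\,LV+CV\big).
\end{align*}
All these integrals are finite, and therefore
\[
\Big(1-\frac1j\Big)\iint\psi\chi_j^2\,LV
\le\iint\psi''\chi_j^2\,V+\frac{CA}{j}\int_0^\infty\psi\,dt .
\]
Let $j\to\infty$, using monotone convergence on the left and dominated
convergence on the right. We obtain $\iint\psi\,LV\le\int_0^\infty\psi''m\,dt$,
which is \eqref{convex}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Multiply the two inequalities of Proposition \ref{below}. The factor $\lambda$
cancels, and the two brackets have arithmetic mean $\frac32+6e$. Hence
\[
|\D\zeta|\,|\D\eta|\le\Big(\frac32+6e\Big)Q\,\sqrt{LU}\,\sqrt{LV}.
\]
Integrate against $t\,d\mu_\varphi\,dt$, and apply the Cauchy--Schwarz inequality
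and Proposition \ref{above}.
\end{proof}

\begin{remark}
The two propositions also give a pair of square function estimates,
\[
\iint|\D P_tf|^2\,\lambda\,t\le35\,Q\,\|f\|_\omega^2,\qquad
\iint|\D\vec P_t\vec g|^2\,\lambda^{-1}\,t\le35\,Q\,\|\vec g\|_{\omega^{-1}}^2,
\]
in which $\lambda=e^{-P_t\log\omega}P_t\omega/P_t\omega^{-1}$ depends on the
weight alone. These already imply the linear bound. The quantity $\theta$ serves
only to bring the constant below $20$.
\end{remark}

\section{Case of the Gauss space}

For $X=\R^n$ and $\varphi(x)=|x|^2/2$, the tensor $\Ric_\varphi$ is the identity,
$\mu_\varphi$ is a multiple of the Gaussian measure, and
$\Delta_\varphi=\Delta-x\cdot\nabla$ is the Ornstein--Uhlenbeck operator. The
closure of its range consists of the functions of mean zero, so Corollary
\ref{riesz} takes the following form.

\begin{corollary}
In the Gauss space of any dimension, for every $\omega\in\widetilde A_2$ and every
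$f\in L^2(\mu_\varphi)$ of mean zero,
\[
\big\|\nabla(-\Delta+x\cdot\nabla)^{-1/2}f\big\|_\omega
\le72\,\Qt(\omega)\,\|f\|_\omega .
\]
\end{corollary}

Since infinite volume is allowed, Corollary \ref{riesz} also applies to $\R^n$
with $\varphi=0$. The sharpness result of \cite{DPW} for that case shows that the
exponent of $\Qt(\omega)$ in Theorem \ref{main} and Corollary \ref{riesz} is
optimal.

\begin{thebibliography}{99}

\bibitem{Bak} D. Bakry, \emph{\'Etude des transformations de Riesz dans les
vari\'et\'es riemanniennes \`a courbure de Ricci minor\'ee}, S\'eminaire de
Probabilit\'es XXI, Lecture Notes in Math. 1247, Springer, 1987, 137--172.

\bibitem{BBO} R. Ba\~nuelos, M. Brzozowski, A. Os\c{e}kowski, \emph{Burkholder's
function and a weighted $L^2$ bound for stochastic integrals}, arXiv:2003.03598.

\bibitem{Bez} O. Beznosova, \emph{Linear bound for the dyadic paraproduct on
weighted Lebesgue space $L_2(w)$}, J. Funct. Anal. 255 (2008), 994--1007.

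\bibitem{CD} A. Carbonaro, O. Dragi\v{c}evi\'c, \emph{Bellman function and linear
dimension-free estimates in a theorem of Bakry}, J. Funct. Anal. 265 (2013),
1085--1104.

\bibitem{D} K. Dahmani, \emph{Sharp dimension-free weighted bounds for the
Bakry--Riesz vector}, arXiv:1611.07696.

\bibitem{DDP} K. Dahmani, K. Domelevo, S. Petermichl, \emph{Dimensionless $L^p$
estimates for the Riesz vector on manifolds}, arXiv:1802.00366.

\bibitem{DP} K. Domelevo, S. Petermichl, \emph{Differential subordination under
change of law}, arXiv:1604.01606.

\bibitem{DPS} K. Domelevo, S. Petermichl, K. A. \v{S}kreb, \emph{Continuous sparse
domination and dimensionless weighted estimates for the Bakry Riesz vector},
arXiv:2211.10762.

\bibitem{DPW} K. Domelevo, S. Petermichl, J. Wittwer, \emph{A linear dimensionless
bound for the weighted Riesz vector}, arXiv:1501.07880.

\bibitem{HMW} R. Hunt, B. Muckenhoupt, R. Wheeden, \emph{Weighted norm
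inequalities for the conjugate function and Hilbert transform}, Trans. Amer.
Math. Soc. 176 (1973), 227--251.

\bibitem{HP} T. Hyt\"onen, C. P\'erez, \emph{Sharp weighted bounds involving
$A_\infty$}, Anal. PDE 6 (2013), 777--818.

\bibitem{NTV} F. Nazarov, S. Treil, A. Volberg, \emph{The Bellman functions and
two-weight inequalities for Haar multipliers}, J. Amer. Math. Soc. 12 (1999),
909--928.

\bibitem{PTW} S. Petermichl, S. Treil, B. D. Wick, \emph{Carleson potentials and
the reproducing kernel thesis for embedding theorems}, Illinois J. Math. 51
(2007), 1249--1263.

\bibitem{PW} S. Petermichl, J. Wittwer, \emph{A sharp estimate for the weighted
Hilbert transform via Bellman functions}, Michigan Math. J. 50 (2002), 71--87.

\bibitem{Str} R. S. Strichartz, \emph{Analysis of the Laplacian on the complete
Riemannian manifold}, J. Funct. Anal. 52 (1983), 48--79.

\bibitem{TTV} C. Thiele, S. Treil, A. Volberg, \emph{Weighted martingale
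multipliers in the non-homogeneous setting and outer measure spaces}, Adv. Math.
285 (2015), 1155--1188.

\bibitem{W} J. Wittwer, \emph{A sharp estimate on the norm of the martingale
transform}, Math. Res. Lett. 7 (2000), 1--12.

\end{thebibliography}
\end{document}
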